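\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the linear stability criterion\\
  for the NNLIF neuron model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cáceres, Cañizo and Ramos-Lora showed that an equilibrium of the
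  nonlinear noisy leaky integrate-and-fire model is linearly stable
  exactly when a certain analytic function has no zeros in the closed
  right half-plane. We give a short, self-contained proof, in the same
  norm and for every connectivity $b$ and delay $d$. The only flow we
  estimate is the explicit Fokker--Planck flow on the whole line. No
  previous existence theory or spectral gap for the equation with
  reset is used. We also recover their stability and instability
  conditions.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The nonlinear noisy leaky integrate-and-fire (NNLIF) model governs the
probability density $p(v,t)$ of membrane potentials $v \le V_F$ in a
large network of neurons:
\begin{equation}
  \label{eq:NNLIF}
  \begin{gathered}
    \p_t p = \p_v^2 p + \p_v\big[(v - bN_p(t-d))\,p\big]
    + N_p(t)\,\delta_{V_R},
    \\
    p(V_F,t) = 0, \qquad N_p(t) := -\p_v p(V_F,t).
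  \end{gathered}
\end{equation}
Neurons fire at the threshold $V_F$, at total rate $N_p$, and restart
from $V_R < V_F$. The firing rate acts on the drift with connectivity
$b \in \R$ and delay $d \ge 0$. We refer to \cite{CR} for a survey. Set
\begin{equation}
  \label{eq:rho}
  \rho_c(v) := e^{-\frac{(v-c)^2}{2}}
  \int_{\max(v,V_R)}^{V_F} e^{\frac{(w-c)^2}{2}} \dd w,
  \qquad
  I(N) := \int_{-\infty}^{V_F} \rho_{bN}(v) \dd v.
\end{equation}
The probability equilibria of \eqref{eq:NNLIF} are the functions
$p_\infty = N_\infty \rho_{bN_\infty}$ with $N_\infty I(N_\infty) = 1$.

Exponential relaxation for $b=0$ was obtained by an entropy method in
\cite{CCP}, and classical solutions were constructed in \cite{CGGS}.
Characteristic equations for the modes around an equilibrium go back
to \cite{BH}; see \cite{FVM} for a spectral theory on a bounded
interval, and \cite{Cor} for a stability theorem in a related model
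without diffusion. For \eqref{eq:NNLIF} with arbitrary $b$ and $d$,
Cáceres, Cañizo and Ramos-Lora \cite{CCR} proved that a characteristic
equation decides linear stability, in a norm strong enough to control
the firing rate. The recent works \cite{Bha,RS} treat inhibitory
networks with zero or very large delay, but we know of no other proof
of the general criterion. The purpose of this article is to give a
simpler one.

We first recall the setting of \cite{CCR}. Fix an equilibrium
$p_\infty$, write $u'$ for $\p_v u$, and let
\[
  Lu := u'' + \big((v - bN_\infty)u\big)' + N_u \delta_{V_R},
  \qquad N_u := -u'(V_F-).
\]
The linearization of \eqref{eq:NNLIF} at $p_\infty$ is
\begin{equation}
  \label{eq:linearized}
  \p_t u = Lu - bN_u(t-d)\,p_\infty', \qquad u(V_F,t) = 0.
\end{equation}
Let $\varphi(v) := \exp((v-bN_\infty)^2/2)$. The space $X$ consists of
the continuous functions on $(-\infty,V_F]$ which vanish at $V_F$, are
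$\mathcal C^1$ on $(-\infty,V_R]$ and on $[V_R,V_F]$, and have finite
norm
\begin{equation}
  \label{eq:norm}
  \|u\|_X := \|u\|_\infty + \|u'\|_\infty
  + \|u\|_{L^2(\varphi)} + \|u'\|_{L^2(\varphi)}.
\end{equation}
The \emph{mass} of a function is its integral in $v$. We use the
following notion of solution, which covers classical solutions with
values in $X$ and also allows the initial datum $p_\infty' \notin X$.

\begin{dfn}
  Given $f \in L^1(-\infty,V_F)$ and $a \in \Lloc[0,\infty)$, a
  \emph{solution} of
  \begin{equation}
    \label{eq:forced}
    \p_t u = Lu + a(t)\,p_\infty', \qquad u(0) = f,
  \end{equation}
  is a distributional solution $u \in \mathcal C([0,\infty);L^1)$ such
  that $u(t)$ belongs to $X$ and is locally bounded in $X$ for $t>0$,
  and $N_u$ is continuous on $(0,\infty)$ and integrable near $0$. A
  solution of \eqref{eq:linearized} with history
  $u_0 \in \mathcal C([-d,0];X)$ is a solution of \eqref{eq:forced}
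  with $f = u_0(0)$ and $a(t) = -bN_u(t-d)$, where $N_u := N_{u_0}$ on
  $[-d,0]$.
\end{dfn}

\begin{dfn}
  Call a history $u_0$ \emph{admissible} if $u_0(s)$ has zero mass for
  every $s \in [-d,0]$, and put $\|u_0\| := \sup_s \|u_0(s)\|_X$. The
  equilibrium is \emph{linearly stable} if, for some $C \ge 1$ and
  $\mu>0$, every solution of \eqref{eq:linearized} with an admissible
  history satisfies
  \[
    \|u(t)\|_X \le C e^{-\mu t}\|u_0\| \qquad \text{for all } t \ge 0.
  \]
  It is \emph{linearly unstable} if no such bound holds even with
  $\mu = 0$.
\end{dfn}

Let $q$ be the solution of $\p_t q = Lq$ with $q(0) = p_\infty'$, and
write $\hat g(\xi) := \int_0^\infty e^{-\xi t} g(t) \dd t$. The main
result is the following. Its second part is the criterion
\cite[Theorem 1.2]{CCR}.

\begin{thm}
  \label{thm:main}
  Let $V_R<V_F$, $b \in \R$, $d \ge 0$, and let $p_\infty$ be a
  probability equilibrium of \eqref{eq:NNLIF}.
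  \begin{enumerate}
  \item Each admissible history gives a unique solution of
    \eqref{eq:linearized}. The solution $q$ also exists and is unique,
    and $|N_q(t)| \le C(1+t^{-1/2})e^{-\lambda t}$ for some
    $C,\lambda>0$.
  \item The equilibrium is linearly stable if and only if every zero
    of
    \[
      \Phi_d(\xi) := 1 + b\,e^{-\xi d}\hat N_q(\xi),
      \qquad \Re\xi > -\lambda,
    \]
    has negative real part. If some zero has positive real part, it is
    linearly unstable.
  \end{enumerate}
\end{thm}

From it we deduce the conditions of \cite[Theorem 1.4]{CCR}.

\begin{thm}
  \label{thm:slope}
  In the same setting, let $S := (1/I)'(N_\infty)$.
  \begin{enumerate}
  \item If $S>1$, then $p_\infty$ is linearly unstable for all
    $d \ge 0$.
  \item If $|b|\int_0^\infty |N_q(t)| \dd t < 1$, then $p_\infty$ is
    linearly stable for all $d \ge 0$.
  \item If $S<-1$, then $p_\infty$ is linearly unstable for all
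    sufficiently large $d$.
  \end{enumerate}
\end{thm}

Most of the proof in \cite{CCR} is a study of the semigroup $e^{tL}$.
Some thirty smoothing and well-posedness inequalities are established
for three successive equations. They are combined with the existence
theory of \cite{CGGS} and the spectral gap of \cite{CCP}, which rests
on a weighted Poincaré inequality, to give decay of $e^{tL}$ in $X$.
Only then is \eqref{eq:linearized} reduced to a Volterra equation.

We reduce to a Volterra equation first, and that study becomes
unnecessary. Extended by zero, $u$ solves the ordinary Fokker--Planck
equation on $\R$ with sources proportional to
$\delta_{V_R}-\delta_{V_F}$ and $p_\infty'$. Both have zero mass, so
the Gaussian flow damps them like $e^{-t}$. An absorbing Robin
condition on the \emph{outer} side of $V_F$ then gives a scalar
equation for $N_u$ which is equivalent to the PDE and has explicit,
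exponentially decaying kernels. Its characteristic function is
$\Phi_d$ times a factor with no zeros in $\Re\xi \ge 0$.

The individual tools are known. Heat potentials and their jump
relation are classical \cite{Fri}. They give integral equations for
the firing rate in \cite{CGGS}, and for first-passage densities in
\cite{BNR}, where a free multiple of the boundary value is added to
the flux in order to regularize the kernel. The whole-line equation,
the decay of its source term and a boundary integral equation on short
time windows all appear in \cite{Bha}; for the whole-line equation see
also \cite{IRSS}. Lemma \ref{lem:nonzero} is the entropy identity of
\cite{CCP}, applied to a single eigenfunction. Our contribution is to
choose the boundary condition so that one scalar equation yields
existence, regularity and the exact stability criterion together.

Section \ref{sec:line} contains the reduction, Section
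\ref{sec:volterra} the one fact we need on Volterra equations, and
Section \ref{sec:stability} the proofs of the two theorems. The
nonlinear results of \cite[Section 4]{CCR} are not discussed.
Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $V_R$,
$V_F$, $b$, $d$ and $p_\infty$, and
$(g*h)(t) := \int_0^t g(t-s)h(s)\dd s$.

\section{Study of the equation on the whole line}
\label{sec:line}

From now on we take $v - bN_\infty$ as the new variable, keeping the
names $v$, $V_R$ and $V_F$. With $Ju := u' + vu$ and $Fu := (Ju)'$ we
then have
\[
  \varphi = e^{v^2/2}, \qquad
  Lu = Fu + N_u\delta_{V_R}, \qquad
  Jp_\infty = -N_\infty \ind_{(V_R,V_F)}.
\]
Functions on $(-\infty,V_F]$ are extended by zero. Let
$H := L^2(\R,\varphi) \subset L^1(\R)$. Let $Z$ be the space of
continuous functions on $\R$ which are $\mathcal C^1$ on each of
$(-\infty,V_R]$, $[V_R,V_F]$, $[V_F,\infty)$, and for which the norm
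\eqref{eq:norm}, taken over $\R$, is finite. Thus $X$ is the subspace
of $Z$ of functions vanishing on $[V_F,\infty)$. We allow complex
values when convenient.

The flow of $\p_t u = Fu$ on $\R$ preserves mass and is given by
\begin{equation}
  \label{eq:kernel}
  P_t f(v) = \int_\R \gamma_{r(t)}(v - e^{-t}w) f(w) \dd w,
  \qquad
  \gamma_r(z) := \frac{e^{-z^2/(2r)}}{\sqrt{2\pi r}},
  \quad r(t) := 1-e^{-2t}.
\end{equation}

\subsection{Summary of results: bounds and reduction to a scalar
  equation}

Our boundary condition is $\Lambda u = 0$, where
\[
  \Lambda u := 2\big(u(V_F) - Ju(V_F+)\big).
\]
This functional is bounded on $Z$ and vanishes on $X$. We set
\[
  \sigma := \delta_{V_R} - \delta_{V_F}, \quad
  k(t) := \Lambda P_t\sigma, \quad
  \ell(t) := \Lambda P_t p_\infty', \quad
  \omega(t) := (1+t^{-1/2})e^{-t}.
\]
The reduction uses three lemmas, which are proved in Section
\ref{sec:bounds}.

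\begin{lem}[Gaussian bounds]
  \label{lem:free}
  Let $f \in H \cap L^\infty$ have zero mass. Then $t \mapsto P_t f$
  is continuous from $(0,\infty)$ to $Z$, and
  \[
    \|P_t f\|_Z \lesssim \omega(t)\big(\|f\|_H + \|f\|_\infty\big),
    \qquad
    \|P_t f\|_Z \lesssim e^{-t}\|f\|_Z \quad \text{if } f \in Z.
  \]
  The kernels $k$ and $\ell$ are continuous on $(0,\infty)$, and
  $|k|+|\ell| \lesssim \omega$.
\end{lem}

\begin{lem}[Jump relation]
  \label{lem:jump}
  Let $0<\tau\le1$ and let $m \colon (0,\infty) \to \C$ be measurable,
  with a limit $m(0+)$ and with
  $M := \sup_{(0,\tau)}|m| + \int_\tau^\infty e^{-s}|m(s)| \dd s$
  finite. Then $\psi := \int_0^\infty m(s)P_s\sigma \dd s$ belongs to
  $Z$, $\|\psi\|_Z \le C_\tau M$, and
  \[
    \psi'(V_F+) - \psi'(V_F-) = m(0+),
    \qquad
    \Lambda\psi = \int_0^\infty m(s)k(s) \dd s - m(0+).
  \]
\end{lem}

\begin{lem}[Dissipation beyond the threshold]
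  \label{lem:exterior}
  Let $u \in \mathcal C((0,\infty);L^1)$ be locally bounded in $Z$,
  solve $\p_t u = Fu$ for $v>V_F$, and satisfy $\Lambda u(t)=0$ for
  $t>0$. Then $E(t) := \int_{V_F}^\infty |u|^2\varphi \dd v$ is
  nonincreasing, and it is constant only if it is zero.
\end{lem}

For $n, a \in \Lloc[0,\infty)$, consider the problem
\begin{equation}
  \label{eq:line}
  \p_t u = Fu + n(t)\sigma + a(t)p_\infty'
  \quad \text{on } \R\times(0,\infty), \qquad u(0) = f.
\end{equation}
Its only solution in $\mathcal C([0,\infty);L^1(\R))$ is
\begin{equation}
  \label{eq:duhamel}
  u(t) = P_t f + \int_0^t n(t-s)P_s\sigma \dd s
  + \int_0^t a(t-s)P_s p_\infty' \dd s.
\end{equation}
(For uniqueness, the substitution
$u(v,t) = e^t U(e^t v,(e^{2t}-1)/2)$ turns $\p_t u = Fu$ into the heat
equation.)

\begin{prp}[Reduction]
  \label{prp:reduction}
  Let $f \in H\cap L^\infty$ have zero mass and vanish for $v>V_F$,
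  and let $a \in \Lloc[0,\infty)$.
  \begin{enumerate}
  \item Any solution $u$ of \eqref{eq:forced} is given by
    \eqref{eq:duhamel} with $n = N_u$, and for almost every $t>0$
    \begin{equation}
      \label{eq:scalar}
      n(t) = \Lambda P_t f + (k*n)(t) + (\ell*a)(t).
    \end{equation}
  \item Conversely, suppose that $a$ is locally bounded on
    $[0,\infty)$, and that $n \in \mathcal C(0,\infty)$ satisfies
    \eqref{eq:scalar} for all $t>0$, with $t^{1/2}n(t)$ bounded near
    $0$. Then \eqref{eq:duhamel} is a solution of \eqref{eq:forced},
    and $N_u = n$.
  \end{enumerate}
\end{prp}

\begin{proof}
  Let $u$ be given by \eqref{eq:duhamel}, with $n$ continuous on
  $(0,\infty)$. Fix $t>0$ with $(\omega*|a|)(t)<\infty$. This holds
  for almost every $t$, and for all $t$ if $a$ is locally bounded. By
  Lemma \ref{lem:free}, the first and third terms of
  \eqref{eq:duhamel} lie in $Z \cap \mathcal C^1(\R)$. Lemma
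  \ref{lem:jump} applies to the second, with $m(s) = n(t-s)\ind_{s<t}$
  and any $\tau \le \min(1,t/2)$. Hence $u(t) \in Z$ and
  \begin{equation}
    \label{eq:traces}
    \Lambda u(t) = \Lambda P_t f + (k*n + \ell*a - n)(t),
    \qquad
    u'(V_F+,t) - u'(V_F-,t) = n(t).
  \end{equation}

  \noindent\textbf{Proof of point 1.}
  Test \eqref{eq:forced} with $\phi\chi_\varepsilon$, where
  $\phi \in \mathcal C_c^\infty(\R\times(0,\infty))$ and
  $\chi_\varepsilon(v)$ decreases smoothly from $1$ to $0$ on
  $[V_F-2\varepsilon,V_F-\varepsilon]$. As $\varepsilon \to 0$, the
  term $-\iint (Ju)\,\phi\chi_\varepsilon'$ tends to
  $-\int N_u(t)\phi(V_F,t)\dd t$. So the extension of $u$ solves
  \eqref{eq:line} with $n = N_u$, and \eqref{eq:duhamel} holds. Since
  $\Lambda$ vanishes on $X$, \eqref{eq:traces} gives
  \eqref{eq:scalar}.

  \medskip\noindent\textbf{Proof of point 2.}
  By Lemmas \ref{lem:free} and \ref{lem:jump}, $u(t)$ is locally
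  bounded in $Z$ for $t>0$, and $\Lambda u(t) = 0$ by
  \eqref{eq:traces}. We have $\|P_s\sigma\|_H \lesssim s^{-1/4}$ for
  $s \le 1$ by \eqref{eq:delta} below, so $u(t) \to f$ in $H$ as
  $t \to 0$. Thus $E(0+) = 0$ in Lemma \ref{lem:exterior}, and
  therefore $u(t) \in X$ for all $t>0$. The jump in \eqref{eq:traces}
  now reads $N_u = n$, and the restriction of \eqref{eq:line} to
  $v<V_F$ is \eqref{eq:forced}.
\end{proof}

\begin{rem}
  Both terms in $\Lambda$ have a purpose. Imposing only $u(V_F)=0$
  would give an integral equation of the first kind. Imposing only
  $Ju(V_F+)=0$ would conserve the mass beyond $V_F$ and create a
  spurious characteristic root at $\xi=0$.
\end{rem}

\subsection{Bounds for the Fokker--Planck flow}
\label{sec:bounds}

\begin{proof}[Proof of Lemma \ref{lem:free}]
  The Hermite functions
  $e_j := (2\pi)^{-1/4}(j!)^{-1/2}\p_v^j e^{-v^2/2}$ form an
  orthonormal basis of $H$, with $P_t e_j = e^{-jt}e_j$ and
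  $e_j' = \sqrt{j+1}\,e_{j+1}$. Hence, for $f \in H$,
  \begin{equation}
    \label{eq:hermite}
    \|P_t f\|_H \le \|f\|_H, \qquad
    \|(P_t f)'\|_H \le (1+t^{-1/2})\|f\|_H.
  \end{equation}
  Zero mass means $f \perp e_0$, and then
  $\|P_t f\|_H \le e^{-t}\|f\|_H$. From \eqref{eq:kernel},
  \[
    \|P_t f\|_\infty \le e^t\|f\|_\infty, \qquad
    \|(P_t f)'\|_\infty \le e^t r(t)^{-1/2}\|f\|_\infty,
  \]
  and $(P_t f)' = e^t P_t(f')$ if $f \in Z$. This proves both bounds
  for $t \le 1$. As $\gamma_r$ and $\gamma_r'$ are bounded and
  $H \subset L^1$, each $P_s$ with $s>0$ is bounded from $H$ to $Z$.
  Writing $P_t = P_{\tau/2}P_{t-\tau}P_{\tau/2}$, we obtain the
  continuity in $t$ and, for zero mass,
  \begin{equation}
    \label{eq:large}
    \|P_t f\|_Z \le C_\tau e^{-t}\|P_{\tau/2}f\|_H
    \qquad \text{for } t \ge \tau.
  \end{equation}
  This proves the bounds for $t \ge 1$. The claims on $\ell$ follow by
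  taking $f = p_\infty'$.

  We turn to $\sigma$. For $w \in \{V_R,V_F\}$ and $0<s\le1$, a
  Gaussian integral gives
  \begin{equation}
    \label{eq:delta}
    \|P_s\delta_w\|_H^2
    = \varphi(w)\,\gamma_{r(2s)}(w - e^{-2s}w) \lesssim s^{-1/2}.
  \end{equation}
  So \eqref{eq:large} and the continuity in $t$ also hold for
  $f=\sigma$. For $0<s\le1$, using \eqref{eq:kernel} and applying
  \eqref{eq:hermite} to $P_{s/2}\sigma$,
  \begin{equation}
    \label{eq:small}
    \|P_s\sigma\|_\infty \lesssim s^{-1/2}, \qquad
    \|P_s\sigma\|_H + \|(P_s\sigma)'\|_H \lesssim s^{-3/4}.
  \end{equation}
  Next, $e^{-s}w = w + O(s)$ and $r(s) = 2s + O(s^2)$, while
  $\|\gamma_r''\|_\infty \lesssim r^{-3/2}$ and
  $\|\p_r\gamma_r'\|_\infty \lesssim r^{-2}$. By the mean value
  theorem, uniformly for $v \in \R$ and $0<s\le1$,
  \begin{equation}
    \label{eq:heat}
    (P_s\sigma)'(v) = \gamma_{2s}'(v-V_R) - \gamma_{2s}'(v-V_F)
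    + O(s^{-1/2}).
  \end{equation}
  At $v=V_F$ the first term is bounded and the second is zero.
  Together with \eqref{eq:large} and \eqref{eq:small}, this gives
  $|k| \lesssim \omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
  By \eqref{eq:large} and \eqref{eq:small}, $\psi$ is continuous and
  $\|\psi\|_\infty + \|\psi\|_H + \|\psi'\|_H \le C_\tau M$. In
  $\psi' = \int_0^\infty m(s)(P_s\sigma)' \dd s$, the range $s>\tau$
  and the remainder in \eqref{eq:heat} contribute a continuous
  function of $v$, bounded by $C_\tau M$. What is left is
  $D(v-V_R) - D(v-V_F)$, where
  \[
    D(z) := \int_0^\tau m(s)\gamma_{2s}'(z) \dd s
    = -\frac{\operatorname{sgn} z}{\sqrt\pi}
    \int_{|z|/(2\sqrt\tau)}^\infty
    m\Big(\frac{z^2}{4y^2}\Big) e^{-y^2} \dd y
    \qquad (z \ne 0).
  \]
  The first expression is continuous for $z \neq 0$ and vanishes at
  $z=0$. The second shows that $|D| \le M/2$ and
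  $D(0\pm) = \mp m(0+)/2$. Hence $\psi \in Z$ with the stated bound,
  and
  \[
    \psi'(V_F\pm) = \pm\tfrac12 m(0+)
    + \int_0^\infty m(s)(P_s\sigma)'(V_F) \dd s,
  \]
  which gives both identities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exterior}]
  By interior parabolic regularity, $u$ is smooth for $v>V_F$. Since
  $(\varphi u)' = \varphi Ju$, it satisfies there
  $\frac12\p_t|u|^2\varphi
  = \p_v\Re(\varphi\bar u Ju) - |Ju|^2\varphi$.
  Integrating and using $Ju(V_F+) = u(V_F)$, we get for $0<t_1<t_2$
  \[
    E(t_1) - E(t_2) = 2\int_{t_1}^{t_2}
    \Big( \varphi(V_F)|u(V_F,t)|^2
    + \int_{V_F}^\infty |Ju|^2\varphi \dd v \Big) \dd t.
  \]
  There is no contribution from infinity. Indeed, the boundary term at
  a large $v$ is $O(v\,\Theta(v))$, where
  $\Theta := \varphi\int_{t_1}^{t_2}(|u|^2+|u'|^2)\dd t$ is
  integrable, so it tends to zero along a sequence. Thus $E$ is
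  nonincreasing. If it is constant, then for almost every $t$ the
  function $\varphi u$ is constant on $[V_F,\infty)$ and zero at
  $V_F$, so $E=0$.
\end{proof}

\section{Decay for Volterra equations}
\label{sec:volterra}

We need a special case of the Paley--Wiener theorem
\cite[Chapter 2]{GLS}. We include a proof, which separates the first
terms of the Neumann series as in \cite[Lemma 3.4]{CCR}.

\begin{lem}
  \label{lem:volterra}
  Suppose that $e^{t/2}K \in L^1(0,\infty) \cap L^{4/3}(0,\infty)$.
  There is $R \in \Lloc[0,\infty)$ such that, for each
  $g \in \Lloc[0,\infty)$, the only solution of $n = g + K*n$ in
  $\Lloc[0,\infty)$ is $n = g + R*g$. If $\hat K(\xi) \ne 1$ for
  $\Re\xi \ge 0$, then $e^{\mu t}R \in L^1(0,\infty)$ for some
  $\mu \in (0,1/4)$.
\end{lem}

\begin{proof}
  Choose $\beta>0$ with $\|e^{-\beta t}K\|_1<1$. Convolution with $K$
  is a contraction of $L^1((0,t_0),e^{-\beta t}\dd t)$ for every
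  $t_0 \le \infty$. This gives the first claim, with
  $R := \sum_{j\ge1}K^{*j}$.

  By the Riemann--Lebesgue lemma, $\hat K(\xi) \to 0$ as
  $|\xi| \to \infty$ in $\Re\xi \ge -1/2$. Under the last hypothesis,
  $|1-\hat K|$ is therefore bounded away from zero on
  $\Re\xi \ge -2\mu$ for some $\mu \in (0,1/4)$. On that half-plane
  $Q := \hat K^4/(1-\hat K)$ is analytic and tends to zero at
  infinity. It is integrable on vertical lines, since $\hat K$ is in
  $L^4$ on them by the Hausdorff--Young inequality. On $\Re\xi=\beta$
  it is the Laplace transform of $\sum_{j\ge4}K^{*j}$. Fourier
  inversion on that line and Cauchy's theorem give, for almost every
  $t$,
  \[
    \Big|\sum_{j\ge4}K^{*j}(t)\Big|
    = \frac{1}{2\pi}\Big|\int_{\Re\xi=-2\mu} e^{\xi t}Q(\xi)\dd\xi\Big|
    \le Ce^{-2\mu t}.
  \]
  The three remaining terms satisfy $e^{\mu t}K^{*j} \in L^1$.
\end{proof}

If $g$ is locally bounded on $[0,\infty)$, then $R*g$ and $K*n$ are
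continuous, being convolutions of a locally integrable function with a
locally bounded one. In that case $n = g + R*g$ solves the equation at
every $t>0$.

\section{Stability of the linearized equation}
\label{sec:stability}

We begin by showing that characteristic roots of \eqref{eq:scalar} in
the closed right half-plane give eigenfunctions, and that there are no
such roots in the absence of feedback.

\begin{lem}
  \label{lem:mode}
  Suppose that $\Re\xi \ge 0$, $c \in \C$ and
  $1 - \hat k(\xi) + c\,\hat\ell(\xi) = 0$. Then there is $\psi \in X$
  with zero mass such that $N_\psi = 1$ and
  $\xi\psi = L\psi - c\,p_\infty'$.
\end{lem}

\begin{proof}
  Set $\psi := \int_0^\infty e^{-\xi s}P_s(\sigma - c\,p_\infty')\dd s$.
  By Lemmas \ref{lem:free} and \ref{lem:jump}, $\psi \in Z$, its
  derivative jumps by $1$ at $V_F$, and
  $\Lambda\psi = \hat k(\xi) - 1 - c\,\hat\ell(\xi) = 0$. It has zero
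  mass, and integration by parts in $s$ gives
  $\xi\psi = F\psi + \sigma - c\,p_\infty'$. Apply Lemma
  \ref{lem:exterior} to $e^{\xi t}\psi$. Here $E$ is also
  nondecreasing, so it is zero. Hence $\psi \in X$ and $N_\psi=1$.
\end{proof}

\begin{lem}
  \label{lem:nonzero}
  We have $\hat k(\xi) \ne 1$ for $\Re\xi \ge 0$.
\end{lem}

\begin{proof}
  Otherwise, take $\psi$ from Lemma \ref{lem:mode} with $c=0$, and put
  $h := \psi/p_\infty - 1/N_\infty$. On $[V_R,V_F]$ both $\psi$ and
  $p_\infty$ solve linear ODEs and are smooth. They vanish at $V_F$
  with slopes $-1$ and $-N_\infty$. So $h$ is continuous and piecewise
  $\mathcal C^1$ on $(-\infty,V_F]$, with $h(V_F)=0$. The function
  \[
    W := J\psi + \ind_{v>V_R}
    = p_\infty h' - N_\infty h\,\ind_{v>V_R}
  \]
  satisfies $W' = \xi\psi$ and $W(V_F)=0$. Multiply by
  $\bar\psi/p_\infty$, whose derivative is $\bar h'$, integrate by
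  parts and take real parts:
  \[
    \Re\xi\int_{-\infty}^{V_F}\frac{|\psi|^2}{p_\infty}\dd v
    + \int_{-\infty}^{V_F}p_\infty|h'|^2\dd v
    + \frac{N_\infty}{2}|h(V_R)|^2 = 0.
  \]
  The boundary term at $-\infty$ is
  $O(|v|\varphi(|\psi|^2+|\psi'|^2))$, and vanishes along a sequence
  as in Lemma \ref{lem:exterior}. All three terms are nonnegative, so
  $h=0$. Then $\psi = p_\infty/N_\infty$, which contradicts its having
  zero mass.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
  \textbf{Step 1. The function $q$.}
  For $f=p_\infty'$ and $a=0$, equation \eqref{eq:scalar} is
  $n = \ell + k*n$, that is,
  \[
    n-\ell = k*\ell + k*(n-\ell).
  \]
  By Lemma \ref{lem:free}, $k*\ell$ is continuous on $(0,\infty)$ and
  $|k*\ell| \lesssim \omega*\omega \lesssim e^{-t/2}$. Lemmas
  \ref{lem:volterra} and \ref{lem:nonzero} give a unique solution,
  with $n-\ell$ continuous on $(0,\infty)$ and $O(e^{-\lambda t})$ for
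  some $\lambda \in (0,1/4)$. By Proposition \ref{prp:reduction}, $q$
  exists and is unique, and $N_q=n$ satisfies the stated bound. Taking
  Laplace transforms,
  \begin{equation}
    \label{eq:Nq}
    \hat N_q = \frac{\hat\ell}{1-\hat k}
    \qquad \text{on } \Re\xi \ge 0.
  \end{equation}

  \noindent\textbf{Step 2. The linearized equation.}
  Let $u_0$ be admissible. For $f=u_0(0)$ and $a(t) = -bn(t-d)$, with
  $n = N_{u_0}$ on $[-d,0]$, equation \eqref{eq:scalar} is
  $n = g + K*n$, where
  \begin{align*}
    K(t) &:= k(t) - b\,\ell(t-d)\ind_{t>d},
    \\
    g(t) &:= \Lambda P_t f
    - b\int_0^{\min(t,d)}\ell(t-s)N_{u_0}(s-d)\dd s.
  \end{align*}
  By Lemma \ref{lem:free}, $e^{t/2}K \in L^1\cap L^{4/3}$, and $g$ is
  continuous on $(0,\infty)$ with $|g(t)| \lesssim e^{-t}\|u_0\|$.
  Lemma \ref{lem:volterra} and Proposition \ref{prp:reduction} show
  that \eqref{eq:linearized} has a unique solution, with
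  $N_u = g + R*g$. This completes point 1. By \eqref{eq:Nq},
  \begin{equation}
    \label{eq:factor}
    1-\hat K(\xi) = 1 - \hat k(\xi) + b\,e^{-\xi d}\hat\ell(\xi)
    = \big(1-\hat k(\xi)\big)\Phi_d(\xi)
    \qquad \text{for } \Re\xi \ge 0.
  \end{equation}

  \noindent\textbf{Step 3. Sufficiency.}
  If $\Phi_d$ has no zeros in $\Re\xi \ge 0$, neither does $1-\hat K$,
  by \eqref{eq:factor} and Lemma \ref{lem:nonzero}. So
  $e^{\mu t}R \in L^1$ for some $\mu \in (0,1/4)$, and
  $|n(t)| + |a(t)| \lesssim e^{-\mu t}\|u_0\|$. We insert this in
  \eqref{eq:duhamel}. Lemma \ref{lem:free} and Lemma \ref{lem:jump}
  with $\tau=1$ give
  \[
    \|u(t)\|_X \lesssim
    \Big(e^{-\mu t} + \int_0^t \omega(s)e^{-\mu(t-s)}\dd s\Big)\|u_0\|
    \lesssim e^{-\mu t}\|u_0\|.
  \]

  \noindent\textbf{Step 4. Necessity.}
  Suppose that $\Phi_d(\xi)=0$ with $\Re\xi \ge 0$. By
  \eqref{eq:factor}, Lemma \ref{lem:mode} applies with
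  $c = b\,e^{-\xi d}$. Then $u(t) := \Re(e^{\xi t}\psi)$, $t \ge -d$,
  solves \eqref{eq:linearized} with an admissible history, and
  \[
    \|u(t)\|_X \ge |N_u(t)| = e^{t\Re\xi}\,|\cos(t\Im\xi)|.
  \]
  This does not tend to zero, and it is unbounded if $\Re\xi>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slope}}

\begin{proof}
  We use Theorem \ref{thm:main} and the identity $b\hat N_q(0) = -S$
  of Lemma \ref{lem:slope} below.

  \medskip\noindent\textbf{Proof of point 1.}
  On $[0,\infty)$ the function $\Phi_d$ is real, starts at $1-S<0$ and
  tends to $1$. So it has a positive zero.

  \medskip\noindent\textbf{Proof of point 2.}
  For $\Re\xi \ge 0$ we have
  $|\Phi_d(\xi)-1| \le |b|\int_0^\infty|N_q|\dd t<1$.

  \medskip\noindent\textbf{Proof of point 3.}
  As $d \to \infty$, $\Phi_d(z/d) \to 1-Se^{-z}$ locally uniformly on
  $\Re z>0$. The limit is nonconstant and vanishes at
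  $z = \log|S| + i\pi$, which lies in this half-plane. By Hurwitz's
  theorem, $\Phi_d$ has a zero with positive real part for all large
  $d$.
\end{proof}

It remains to identify $\hat N_q(0)$. The value is that of
\cite[Lemma 5.1]{CCR}; we obtain it by differentiating the stationary
equation with respect to the input.

\begin{lem}
  \label{lem:slope}
  We have $b\hat N_q(0) = -S$.
\end{lem}

\begin{proof}
  Define $\rho_c$ by \eqref{eq:rho} in the translated variable, and
  set $\nu(c) := 1/\int\rho_c$ and $p_c := \nu(c)\rho_c$. Then
  $p_0 = p_\infty$ and $1/I(N) = \nu(b(N-N_\infty))$, so
  $S = b\nu'(0)$. The function $p_c$ has mass $1$ and firing rate
  $\nu(c)$, and it solves $Lp_c = c\,p_c'$. By the explicit formula,
  $\eta := \p_c p_c|_{c=0}$ belongs to $X$: for $v \le V_R$ it is an
  affine function times $e^{-v^2/2}$. It has zero mass,
  $N_\eta = \nu'(0)$ and $L\eta = p_\infty'$. Thus $\eta$ is a
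  stationary solution of \eqref{eq:forced} with $a=-1$, and
  \eqref{eq:scalar} reads
  \[
    \nu'(0) = \Lambda P_t\eta + \nu'(0)\int_0^t k(s)\dd s
    - \int_0^t \ell(s)\dd s.
  \]
  Letting $t \to \infty$ and using Lemma \ref{lem:free} and
  \eqref{eq:Nq}, we obtain $\nu'(0) = -\hat N_q(0)$.
\end{proof}

\end{document}
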